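\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ha}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The optimal Brunn-Minkowski exponent in Gauss space]{The optimal exponent in the Brunn-Minkowski inequality for the Gaussian $p$-Laplacian, and the role of half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brunn-Minkowski inequality; Gauss space; $p$-Laplacian; Ehrhard inequality}

\begin{abstract}
Let $\lambda_{p,\gamma}$ be the first Dirichlet eigenvalue of the Gaussian $p$-Laplacian, $p>1$. We prove that $\lambda_{p,\gamma}^{1/p}$ is convex under Minkowski addition of arbitrary open sets, that no smaller exponent has this property, and we determine the equality cases among bounded domains. We then ask whether half-spaces are extremal, as in Ehrhard's inequality. They are extremal for the addition of a centered ball, for every $p>1$. For general sums they are not, if $1<p<2$.
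\end{abstract}

\maketitle

\section{Introduction}

Many functionals of the calculus of variations obey an analogue of the Brunn-Minkowski inequality. For the first Dirichlet eigenvalue of the Laplacian this goes back to Brascamp and Lieb \cite{BL}, and the $p$-Laplacian was treated in \cite{CCS}. In the Euclidean setting, homogeneity turns the convexity of the eigenvalue into an inequality with the best exponent. In Gauss space there is no homogeneity, and the best exponent has to be found in another way.

Let $\gamma$ be the standard Gaussian measure on $\R^n$ and let $p>1$. For a nonempty open set $\Omega\subseteq\R^n$, put
\[
\lambda_{p,\gamma}(\Omega)=\inf\left\{\frac{\int|\nabla u|^p\,d\gamma}{\int|u|^p\,d\gamma}\colon u\in C_0^\infty(\Omega),\ u\not\equiv0\right\}.
\]
Writing $\Omega_t=(1-t)\Omega_0+t\Omega_1$, Colesanti, Qin and Salani \cite{CQS} proved that
\begin{equation}\label{old}
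\lambda_{p,\gamma}(\Omega_t)\le(1-t)\lambda_{p,\gamma}(\Omega_0)+t\lambda_{p,\gamma}(\Omega_1)
\end{equation}
when $\Omega_0$, $\Omega_1$ and $\Omega_t$ are bounded Lipschitz domains. The case $p=2$ is due to Colesanti, Francini, Livshyts and Salani \cite{CFLS} (see \cite{CQS2} for another proof), and the case of $C^2$ convex bodies is in \cite{Qin1}. The question whether \eqref{old} can be improved was raised in \cite{CFLS}. Mar\'in Sola and Salerno \cite{MS} showed that the Euclidean improvement, the concavity of $\lambda_{2,\gamma}^{-1/2}$, fails even for centered balls. Our first result identifies the correct exponent and removes all assumptions on the sets.

\begin{theorem}\label{T1}
Let $p>1$, $n\ge1$, and let $\alpha,\beta>0$ satisfy
\begin{equation}\label{range}
|\alpha-\beta|\le1\le\alpha+\beta.
\end{equation}
Then, for all nonempty open sets $\Omega_0,\Omega_1\subseteq\R^n$,
\begin{equation}\label{main}
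\lambda_{p,\gamma}(\alpha\Omega_0+\beta\Omega_1)^{1/p}\le\alpha\,\lambda_{p,\gamma}(\Omega_0)^{1/p}+\beta\,\lambda_{p,\gamma}(\Omega_1)^{1/p}.
\end{equation}
In particular, for $t\in(0,1)$,
\begin{equation}\label{conv}
\lambda_{p,\gamma}(\Omega_t)^{1/p}\le(1-t)\lambda_{p,\gamma}(\Omega_0)^{1/p}+t\lambda_{p,\gamma}(\Omega_1)^{1/p}.
\end{equation}
\end{theorem}

Inequality \eqref{conv} implies \eqref{old}, and it is strictly stronger whenever the two eigenvalues on the right differ. Both the exponent and the range \eqref{range} are optimal.

\begin{proposition}\label{sharp}
Let $p>1$.
\begin{enumerate}
\item For all $n\ge1$, $t\in(0,1)$ and $0<q<1/p$, inequality \eqref{conv} with $q$ in place of $1/p$ fails for some pair of balls of radius one.
\item If $\alpha,\beta>0$ violate \eqref{range}, then \eqref{main} fails in all sufficiently large dimensions.
\end{enumerate}
\end{proposition}

\begin{remark}
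Condition \eqref{range} is the one found by Borell \cite{Bo08} for Ehrhard's inequality; see also \cite{BH}. For $p=2$ the exponent can be anticipated by applying Ehrhard's inequality to Ornstein-Uhlenbeck paths, along the general scheme described in \cite{FP}. We have not found this consequence in the literature, and our proof does not use it.
\end{remark}

For $p=2$ it was conjectured in \cite{CFLS} that equality in \eqref{old} holds exactly when the two sets are convex and coincide, up to negligible sets. This was proved there for smooth, strongly convex, origin-symmetric sets, and in \cite{Qin2} for convex bodies. We settle the question for all $p$ and all bounded domains (a \emph{domain} is a nonempty connected open set). The negligible sets turn out to be those of zero $p$-capacity.

\begin{theorem}\label{T2}
Let $p>1$, $t\in(0,1)$, and let $\Omega_0,\Omega_1$ be bounded domains. Equality holds in \eqref{conv} if and only if there is a convex open set $K\supseteq\Omega_0\cup\Omega_1$ such that $K\setminus\Omega_0$ and $K\setminus\Omega_1$ have zero $p$-capacity. The same is true for \eqref{old}.
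\end{theorem}

Connectedness is needed: one may take for $\Omega_1$ a ball, and for $\Omega_0$ the union of $\Omega_1$ with a very distant ball.

The optimal Brunn-Minkowski inequality for the measure $\gamma$ is not a power inequality. It is Ehrhard's inequality \cite{Eh,Bo03}, whose extremal sets are parallel half-spaces. To formulate its spectral counterpart, let
\[
H_a=\{x\in\R^n\colon x_1<a\},\qquad\Lambda(a)=\lambda_{p,\gamma}(H_a).
\]
We shall see that $\Lambda$ is a decreasing bijection from $\R$ onto $(0,\infty)$. Define
\[
\ha(\Omega)=\Lambda^{-1}\big(\lambda_{p,\gamma}(\Omega)\big)\in\R\cup\{+\infty\}.
\]
The natural candidate for a best possible inequality is then
\begin{equation}\label{E}
\ha(\Omega_t)\ge(1-t)\,\ha(\Omega_0)+t\,\ha(\Omega_1).
\end{equation}
It is an equality for $\Omega_i=H_{a_i}$, and it would imply \eqref{conv} because $\Lambda^{1/p}$ is convex. The Gaussian isoperimetric inequality \cite{Bo75} is the limiting case of Ehrhard's inequality in which one of the sets is a huge ball. The corresponding case of \eqref{E} is true for every $p$.

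\begin{theorem}\label{T3}
Let $p>1$, let $\Omega\subseteq\R^n$ be open and nonempty, and let $B_R$ be the ball of radius $R>0$ centered at the origin. Then
\[
\lambda_{p,\gamma}(\Omega)\le\lambda_{p,\gamma}(H_a)\quad\Longrightarrow\quad\lambda_{p,\gamma}(\Omega+B_R)\le\lambda_{p,\gamma}(H_a+B_R).
\]
Equivalently, $\ha(\Omega+B_R)\ge\ha(\Omega)+R$.
\end{theorem}

Nevertheless, the full inequality \eqref{E} is false in the singular range.

\begin{theorem}\label{T4}
Let $1<p<2$, $n\ge2$ and $t\in(0,1)$. Then \eqref{E} fails for two suitable translates of a bounded convex domain.
\end{theorem}

\begin{remark}
We have neither proved nor disproved \eqref{E} for $p\ge2$. The term that produces the counterexample is of relative order $s^p$ at distance $s$ from the boundary of a half-space, see \eqref{expansion}, and it dominates the remainder only if $p<2$.
\end{remark}

The proof of Theorem \ref{T1} rests on one observation. If $u$ is the eigenfunction, then $-\lambda_{p,\gamma}^{-1/p}\log u$ solves an equation in which $\lambda_{p,\gamma}^{1/p}$ and the space variable both appear linearly. We apply to it a maximum principle of the type introduced by Korevaar \cite{Ko}, with the correlated second derivatives of \cite{Bo08,BH}. Critical points are handled by a translation argument borrowed from Barles and Busca \cite{BB}, so the equivalence of viscosity and weak solutions used in \cite{CQS} is not needed. Theorem \ref{T2} uses Bony's propagation of minima \cite{Bony}; a degenerate strong maximum principle plays a similar role in the work of Shenfeld and van Handel \cite{SvH} on Ehrhard's inequality. Theorem \ref{T3} comes from a sharp lower bound for the boundary integral of $|\nabla u|^p$, Proposition \ref{boundary}.

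Section \ref{S2} collects the facts we need on eigenfunctions and half-spaces. Section \ref{S3} contains the maximum principle and the boundary inequality. The main results are proved in Section \ref{S4}.

\section{Preliminaries}\label{S2}

\subsection{Basic notation}
From now on $p>1$ is fixed, $\lambda=\lambda_{p,\gamma}$ and $\mu=\lambda^{1/p}$. We denote by $\varphi$ the one-dimensional Gaussian density, by $d\gamma_\partial$ the Gaussian density times surface measure, and we set $\dv_\gamma X=\dv X-x\cdot X$. The letter $C$ stands for positive constants that may change from line to line.

If $u\in C_0^\infty(\Omega)$ and $X$ is a smooth vector field on $\Omega$ with $|X|\le1$, integration by parts gives
\begin{equation}\label{field}
\int|u|^p(-\dv_\gamma X)\,d\gamma\le p\,\|u\|_{L^p(\gamma)}^{p-1}\|\nabla u\|_{L^p(\gamma)},\quad\text{so}\quad p\,\mu(\Omega)\ge\inf_\Omega(-\dv_\gamma X).
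\end{equation}
With $X=x/\sqrt{1+|x|^2}$, the first inequality controls the tails of $|u|^p$ and shows that $W^{1,p}(\R^n,\gamma)$ embeds compactly in $L^p(\R^n,\gamma)$.

The Rayleigh quotient of a function is at least the smallest of the quotients of its restrictions to the components of $\Omega$. Hence
\begin{equation}\label{exh}
\lambda(\Omega)=\inf\{\lambda(\Omega')\colon\Omega'\Subset\Omega\text{ is a smooth bounded domain}\}.
\end{equation}

\subsection{Eigenfunctions}
Let $\Omega$ be a bounded domain and $0\le V\in C_0^\infty(\Omega)$. Let $\lambda(\Omega;V)$ be the minimum of $\int(|\nabla u|^p+V|u|^p)\,d\gamma$ over $u\in W_0^{1,p}(\Omega)$ with $\int|u|^pd\gamma=1$. Thus $\lambda(\Omega;0)=\lambda(\Omega)$. Since the weight is smooth and positive on $\overline\Omega$, the following facts are standard.

\begin{proposition}\label{std}
There is exactly one nonnegative minimizer $u$, called the eigenfunction. It is a weak solution of
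\[
-\dv_\gamma(|\nabla u|^{p-2}\nabla u)=(\lambda(\Omega;V)-V)\,u^{p-1}.
\]
\begin{enumerate}
\item[(a)] $u$ is bounded, positive and $C^1$ in $\Omega$, and smooth where $\nabla u\ne0$. Its sup norm and interior H\"older norms are bounded uniformly as long as $\Omega$, $V$ and $\lambda(\Omega;V)$ remain bounded.
\item[(b)] If $\Omega$ is smooth, then $u\in C^1(\overline\Omega)$, $u=0$ and $\nabla u\ne0$ on $\partial\Omega$, and $u$ is $C^2$ up to the boundary near $\partial\Omega$.
\item[(c)] $u$ has no local minimum in $\Omega\setminus\spt V$.
\end{enumerate}
\end{proposition}

For uniqueness see \cite{BK}, and for (a) see \cite{LU,Tr,To}. Part (b) follows from \cite{Li}, the Hopf lemma \cite{PS} and Schauder theory. For (c), the strong minimum principle for supersolutions \cite{HKM} would make $u$ constant near a local minimum, which the equation forbids.

By uniqueness and (a), the eigenvalues converge and the eigenfunctions converge locally uniformly when $\Omega$ is exhausted by an increasing sequence of smooth domains, and also when $V\to0$ uniformly.

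Put $c=\lambda(\Omega;V)^{1/p}$ and $v=-c^{-1}\log u$. We call $v$ the \emph{profile} of $(\Omega,V)$, or of $\Omega$ if $V=0$. Outside $\spt V$ it solves $\dv_\gamma(|\nabla v|^{p-2}\nabla v)=c\,(1+(p-1)|\nabla v|^p)$. Where moreover $\nabla v\ne0$, this reads
\begin{equation}\label{veq}
\tr\big(A(\nabla v)D^2v\big)=x\cdot\nabla v+c\,G(\nabla v),
\end{equation}
with
\[
A(\xi)=\mathrm{Id}+(p-2)\frac{\xi\otimes\xi}{|\xi|^2},\qquad G(\xi)=|\xi|^{2-p}+(p-1)|\xi|^2 .
\]
The matrix $A(\xi)$ is positive definite, and $G(\xi)\ge p|\xi|$ by Young's inequality.

\subsection{Half-spaces}\label{half}
By Fubini's theorem $\lambda(\Omega\times\R^k)=\lambda(\Omega)$, so $\Lambda(a)$ can be computed in dimension one. By compactness there is a minimizer $U\ge0$ on $(-\infty,a)$ with $U(a)=0$ and $\int U^p\varphi=1$, and $\Lambda=\Lambda(a)>0$. Testing with functions that are constant near $-\infty$ gives
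\[
|U'|^{p-2}U'\varphi(x)=-\Lambda\int_{-\infty}^xU^{p-1}\varphi .
\]
Hence $U'<0$ on $(-\infty,a]$, and $U$ is positive and smooth on $(-\infty,a)$. Set
\[
\rho=-U'/U,\qquad\omega=U^p\varphi,\qquad J=J(a)=(p-1)|U'(a)|^p\varphi(a).
\]
Then
\begin{equation}\label{ric}
(p-1)\rho^{p-2}\rho'=\Lambda+(p-1)\rho^p+x\rho^{p-1}.
\end{equation}
The function $y(s)=1/\rho(a-s)$ solves $y'=1+\big((a-s)y+\Lambda y^p\big)/(p-1)$ with $y(0)=0$. This shows that $U$ is unique. It also gives
\[
\rho(a-s)=\frac1s-\frac a{2(p-1)}-\frac{\Lambda s^{p-1}}{p^2-1}+O(s).
\]
Integrating, and using $\varphi(a-s)=\varphi(a)e^{as-s^2/2}$, we obtain as $s\to0^+$
\begin{equation}\label{expansion}
\omega(a-s)=\frac{J(a)}{p-1}\,s^p\left(1+\frac{(p-2)a}{2(p-1)}\,s-\frac{\Lambda(a)}{p^2-1}\,s^p+O(s^2)\right).
\end{equation}

\begin{lemma}\label{oneD}
The function $\rho$ maps $(-\infty,a)$ onto $(0,\infty)$ and $\rho'>0$. Moreover
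\[
I:=\rho^{p-1}\omega=\int_{-\infty}^x(\Lambda-\rho^p)\,\omega,\qquad
Q:=(p-1)\rho^{p-2}\rho'\omega=\int_{-\infty}^x\rho^{p-1}\omega ,
\]
and $I\to0$, $Q\to J$ as $x\to a$.
\end{lemma}

\begin{proof}
By \eqref{ric}, $Q=(\Lambda+(p-1)\rho^p)\omega+xI$, which gives the limit of $Q$ at $a$. That of $I=|U'|^{p-1}U\varphi$ is clear. Using $\omega'=-(p\rho+x)\omega$ and \eqref{ric}, we find $I'=(\Lambda-\rho^p)\omega$ and $Q'=I$. The functions $\omega$, $\rho^p\omega$ and $I$ are integrable, so $I$ and $Q$ have limits at $-\infty$. These limits vanish, because $I$ and $Q/|x|$ are integrable near $-\infty$. Thus $Q>0$ and $\rho'>0$. Finally, \eqref{ric} gives $|x|\rho^{p-1}<\Lambda+(p-1)\rho^p$ for $x<0$, so $\rho\to0$ at $-\infty$.
\end{proof}

\section{Two estimates for eigenfunctions}\label{S3}

\subsection{A three-point maximum principle}

\begin{lemma}\label{three}
Assume \eqref{range}. Let $\Omega_0,\Omega_1$ be smooth bounded domains with profiles $v_0,v_1$, and put $c_i=\mu(\Omega_i)$. Let $D$ be a bounded domain containing $\alpha\overline\Omega_0+\beta\overline\Omega_1$, let $v$ be the profile of $(D,V)$, and put $c=\lambda(D;V)^{1/p}$. If $c>\alpha c_0+\beta c_1$, then the function
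\[
\alpha v_0(x_0)+\beta v_1(x_1)-v(\alpha x_0+\beta x_1)
\]
attains its minimum over $\Omega_0\times\Omega_1$ at some point with $\alpha x_0+\beta x_1\in\spt V$.
\end{lemma}

\begin{proof}
For small $y\in\R^n$ let
\[
\Theta_y(x_0,x_1)=\alpha v_0(x_0)+\beta v_1(x_1)-v(x),\qquad x=\alpha x_0+\beta x_1+y.
\]
Since $v_i\to+\infty$ at $\partial\Omega_i$, the minimum $m(y)$ of $\Theta_y$ is attained, and all minimum points lie in a compact subset of $\Omega_0\times\Omega_1$ independent of $y$. Suppose that the conclusion is false. By compactness there is $0<\delta<p(c-\alpha c_0-\beta c_1)$ such that $x\notin\spt V$ at every minimum point of $\Theta_y$, whenever $|y|<\delta$.

At such a point $\nabla v_0(x_0)=\nabla v_1(x_1)=\nabla v(x)=:\xi$. Suppose that $\xi\ne0$, so that the three functions are smooth near the respective points. By \eqref{range} there is $\kappa\in[-1,1]$ with $\alpha^2+\beta^2+2\kappa\alpha\beta=1$. With $A=A(\xi)$, the matrix $\Sigma=\left(\begin{smallmatrix}A&\kappa A\\ \kappa A&A\end{smallmatrix}\right)$ is positive semidefinite. Therefore, by \eqref{veq},
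\begin{align*}
0\le\tr(\Sigma D^2\Theta_y)&=\alpha\tr(AD^2v_0)+\beta\tr(AD^2v_1)-\tr(AD^2v)\\
&=-y\cdot\xi+(\alpha c_0+\beta c_1-c)\,G(\xi).
\end{align*}
The last expression is negative, since $G(\xi)\ge p|\xi|$ and $|y|<\delta$. Hence $\xi=0$ at every minimum point, for all $|y|<\delta$.

Evaluating $\Theta_{y'}$ at a minimum point of $\Theta_y$ gives
\begin{equation}\label{dansk}
m(y')-m(y)\le v(x)-v(x+y'-y).
\end{equation}
Since $\nabla v(x)=0$, the right side is $o(|y'-y|)$, uniformly in $y$ and $y'$. So $m$ is constant on $B_\delta$. Then \eqref{dansk} with $y=0$ says that $v$ has a local maximum at a point outside $\spt V$. This contradicts Proposition \ref{std}(c).
\end{proof}

\subsection{A sharp boundary inequality}
Fix $a\in\R$ and keep the notation of Section \ref{half}. The next lemma provides two multipliers adapted to the half-space.

\begin{lemma}\label{calib}
There are smooth positive functions $g,\zeta$ on $(0,\infty)$, with $g\le1$, $g'\ge0$ and $\zeta$ bounded at infinity, such that for all $r>0$ and $s\in\R$
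\begin{equation}\label{cal}
g(r)r^{p-1}+\zeta(r)(\Lambda-r^p)+(p-1)r^{p-2}g'(r)s^2+r^{p-1}\zeta'(r)s\ge J .
\end{equation}
\end{lemma}

\begin{proof}
Let $N=\int_{-\infty}^x\omega$. We regard $N,I,Q$ as functions of $r=\rho(x)\in(0,\infty)$, and primes now denote derivatives in $r$. By Lemma \ref{oneD}, the three functions vanish at $r=0$, and
\begin{equation}\label{NIQ}
I'=(\Lambda-r^p)N',\qquad Q'=r^{p-1}N',\qquad(p-1)I^2=r^pN'Q .
\end{equation}
Put $m=Q/N$ and $\theta=I/N$. Then
\[
m'=\frac{N'}{N^2}\int_0^r(p-1)\tau^{p-2}N(\tau)\,d\tau,\qquad
-\theta'=\frac{N'}{N^2}\int_0^rp\,\tau^{p-1}N(\tau)\,d\tau .
\]
So $m$ increases to $J$ and $\theta$ decreases to $0$. The ratio $k=-\theta'/m'$ is increasing, because the ratio of the two integrands is increasing. Define
\[
g(r)=\frac{Jm(r)}{\theta(r)}\int_r^\infty\frac{-\theta'}{m^2}\,d\tau,\qquad\zeta=\frac{J-gm}{\theta}.
\]
The monotonicity of $m$ gives $m/J<g<J/m$. Hence $g\to1$ at infinity and $\zeta>0$. Also $\theta\ge k\,(J-m)$, so $\zeta\le2(J-m)/\theta\le2/k$ is bounded at infinity.

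Differentiating first $g\theta/m$, and then the identity $gm+\zeta\theta=J$, we get
\begin{equation}\label{gz}
mg'=gm'+\zeta\theta'=m'(g-k\zeta),\qquad\theta\zeta'=-2mg'.
\end{equation}
For $\tau>r$ we have $m(\tau)\le m(r)+(\theta(r)-\theta(\tau))/k(r)$, since $k$ is increasing. Therefore, at the point $r$,
\[
g\ge\frac{Jm}{\theta}\int_0^\theta\frac{d\sigma}{(m+\sigma/k)^2}=\frac{Jk}{km+\theta}.
\]
This is the same as $g\ge k\zeta$. Thus $g'\ge0$, and consequently $g\le1$.

Multiplying the first identity of \eqref{gz} by $N/N'$ gives
\[
g'\,Q/N'=g\,(r^{p-1}-m)+\zeta\,(\Lambda-r^p-\theta)=gr^{p-1}+\zeta(\Lambda-r^p)-J .
\]
By \eqref{gz} and \eqref{NIQ}, the terms of \eqref{cal} containing $s$ equal
\[
g'\Big((p-1)r^{p-2}s^2-2r^{p-1}\frac QI\,s\Big)\ge-g'\frac{r^pQ^2}{(p-1)I^2}=-g'\,Q/N'.
\]
Adding the last two relations proves \eqref{cal}.
\end{proof}

\begin{proposition}\label{boundary}
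Let $D$ be a smooth bounded domain with eigenfunction $u$, and assume that $\lambda(D)=\Lambda(a)$. Then
\[
(p-1)\int_{\partial D}|\nabla u|^p\,d\gamma_\partial\ge J(a).
\]
\end{proposition}

\begin{proof}
Put $\xi=-\nabla u/u$, $r=|\xi|$, $z=r^{p-2}\xi$, and
\[
\dv_uY=u^{-p}\dv_\gamma(u^pY)=\dv_\gamma Y-p\,\xi\cdot Y.
\]
The equation for $u$ says that, in the weak sense,
\begin{equation}\label{zeq}
\dv_\gamma z=\Lambda+(p-1)r^p,\qquad\text{that is,}\qquad\dv_uz=\Lambda-r^p .
\end{equation}
On the open set $\{r>0\}$ everything is smooth. There let $e=\xi/r$ and $M=r^{p-2}A(\xi)$. Then $\partial_jz=M\nabla\xi_j$ and $M\xi=(p-1)z$. Differentiating the first equation of \eqref{zeq} in $x_j$ gives $\dv_u(M\nabla\xi_j)=z_j$. Since $\nabla r=\sum_je_j\nabla\xi_j$ and $|e|=1$, it follows that
\begin{equation}\label{boch}
\dv_u(M\nabla r)=r^{p-1}+\frac1r\Big(\sum_jM\nabla\xi_j\cdot\nabla\xi_j-M\nabla r\cdot\nabla r\Big)\ge r^{p-1}.
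\end{equation}

Fix $\delta>0$. Let $g_\delta$ be the continuous function that vanishes on $[0,\delta/2]$, is affine on $[\delta/2,\delta]$, and equals $g$ on $[\delta,\infty)$. Consider
\[
Y=g_\delta(r)\,M\nabla r+\zeta(\max\{r,\delta\})\,z .
\]
The field $Y-\zeta(\delta)z$ is locally Lipschitz in $D$, so $\dv_uY$ is a locally bounded function. Put $s=e\cdot\nabla r$ and note that $M\nabla r\cdot\nabla r\ge(p-1)r^{p-2}s^2$. By \eqref{zeq}, \eqref{boch} and \eqref{cal}, we have $\dv_uY\ge J$ on $\{r>\delta\}$. Almost everywhere on $\{r\le\delta\}$, using \eqref{cal} with $s=0$,
\[
\dv_uY\ge\zeta(\delta)(\Lambda-\delta^p)\ge J-\delta^{p-1}.
\]

We integrate over $\{u>\eps\}$ with respect to $u^pd\gamma$. For small $\eps$, by Proposition \ref{std}(b), the boundary of this set is smooth with outer normal $e$, and on it $e\cdot\nabla r=r^2+O(1/\eps)$. Hence
\[
u^p\,Y\cdot e\le(p-1)|\nabla u|^p+C\eps\qquad\text{on }\{u=\eps\}.
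\]
The divergence theorem, in the limit $\eps\to0$, gives $(p-1)\int_{\partial D}|\nabla u|^pd\gamma_\partial\ge J-\delta^{p-1}$. Now let $\delta\to0$.
\end{proof}

\section{Proofs of the main theorems}\label{S4}

\subsection{The Brunn-Minkowski inequality}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $\Omega_i'\Subset\Omega_i$ be smooth bounded domains. The compact connected set $\alpha\overline{\Omega_0'}+\beta\overline{\Omega_1'}$ is contained in a bounded domain $D\subseteq\alpha\Omega_0+\beta\Omega_1$. For $V=0$ the conclusion of Lemma \ref{three} is impossible. Hence
\[
\mu(\alpha\Omega_0+\beta\Omega_1)\le\mu(D)\le\alpha\mu(\Omega_0')+\beta\mu(\Omega_1'),
\]
and \eqref{exh} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{sharp}]
(1) Taking $X=y/|y|$ in \eqref{field} gives $p\mu(y+B_1)\ge|y|-1$. The test function $\psi(x-y)e^{|x|^2/(2p)}$, with a fixed $\psi\in C_0^\infty(B_1)$, gives $p\mu(y+B_1)\le|y|+C$. Choose $\Omega_i=Rb_ie_1+B_1$ with $0<b_0<b_1$ and let $R\to\infty$. The inequality with exponent $q$ would yield
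\[
((1-t)b_0+tb_1)^{pq}\le(1-t)b_0^{pq}+tb_1^{pq},
\]
which is false for $0<pq<1$.

(2) Let $P=B_{\sqrt n}$ and $P'=\{|x|>\sqrt n\}$. The test functions $(|x|-\sqrt n)_\pm$ and the central limit theorem show that $\mu(P)$ and $\mu(P')$ stay bounded as $n\to\infty$. If $\kappa=\alpha+\beta<1$, then $\alpha P+\beta P=B_{\kappa\sqrt n}$; apply \eqref{field} with $X=-x/(\kappa\sqrt n)$. If $\kappa=\alpha-\beta>1$, then $\alpha P'+\beta P\subseteq\{|x|>\kappa\sqrt n\}$; apply \eqref{field} with $X=x/|x|$. In both cases the left side of \eqref{main} is at least $|\kappa-1/\kappa|\sqrt n/p$, which tends to infinity. The case $\beta-\alpha>1$ is symmetric.
\end{proof}

\subsection{The equality cases}
We use two facts on capacity, see \cite[Chapters 2 and 4]{HKM}. Let $\Omega\subseteq K$ be bounded open sets. If $K\setminus\Omega$ has zero $p$-capacity, then $W_0^{1,p}(\Omega)=W_0^{1,p}(K)$. If a function of $W_0^{1,p}(\Omega)$, extended by zero, agrees almost everywhere in $K$ with a positive continuous function, then $K\setminus\Omega$ has zero $p$-capacity.

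\begin{proof}[\bf Proof of Theorem \ref{T2}]
If $K$ exists, then $\lambda(\Omega_0)=\lambda(\Omega_1)=\lambda(K)\le\lambda(\Omega_t)$, so equality holds in \eqref{conv} and \eqref{old}. Equality in \eqref{old} forces equality in \eqref{conv}. It remains to assume equality in \eqref{conv} and to find $K$.

Write $t_0=1-t$, $t_1=t$, $X=(x_0,x_1)$ and $\pi(X)=t_0x_0+t_1x_1$. Let $v_0,v_1,v$ be the profiles of $\Omega_0,\Omega_1,\Omega_t$. Put $c_i=\mu(\Omega_i)$ and $c=\mu(\Omega_t)=t_0c_0+t_1c_1$. The open set $O=\{x\in\Omega_t\colon\nabla v(x)\ne0\}$ is dense in $\Omega_t$, by Proposition \ref{std}(c).

Since $v_i$ need not blow up at every boundary point, we approximate. Exhaust $\Omega_i$ by smooth domains $\Omega_i^j\Subset\Omega_i$, with profiles $v_i^j$ and $c_i^j=\mu(\Omega_i^j)$. Let $S^j(X)=t_0v_0^j(x_0)+t_1v_1^j(x_1)$ on $\Omega_0^j\times\Omega_1^j$, and $S^j=+\infty$ elsewhere. Define
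\[
S(X)=\liminf_{j\to\infty,\ Y\to X}S^j(Y),\qquad\Theta=S-v\circ\pi\quad\text{on }\pi^{-1}(\Omega_t).
\]
The function $S$ is lower semicontinuous and bounded below. It equals $t_0v_0(x_0)+t_1v_1(x_1)$ on $\Omega_0\times\Omega_1$, and $+\infty$ outside $\overline\Omega_0\times\overline\Omega_1$.

\smallskip
\emph{Step 1. The infimum $m$ of $\Theta$ is finite, and it is attained on $\pi^{-1}(\bar x)$ for every $\bar x\in\Omega_t$.}

Let $B\subset\Omega_t$ be a closed ball centered at $\bar x$, and let $V\ge0$ be a nonzero smooth function supported in $B$. Since eigenfunctions are positive, $\lambda(\Omega_t;\eps V)>c^p$ for every $\eps>0$. So there are $\eps_j\to0$ with $\lambda(\Omega_t;\eps_jV)^{1/p}>t_0c_0^j+t_1c_1^j$ for large $j$. The profiles $v^j$ of $(\Omega_t,\eps_jV)$ converge to $v$ locally uniformly.

By Lemma \ref{three}, $S^j-v^j\circ\pi$ attains its minimum at a point $X^j\in\pi^{-1}(B)$. Given $X$ with $\Theta(X)<\infty$, choose a subsequence along which $Y^j\to X$, $S^j(Y^j)\to S(X)$ and $X^j\to X^*$. Then $\Theta(X^*)\le\Theta(X)$ and $\pi(X^*)\in B$. Thus $m$ is the minimum of $\Theta$ over the compact set $\pi^{-1}(B)\cap(\overline\Omega_0\times\overline\Omega_1)$. Shrinking $B$ and using lower semicontinuity proves the claim.

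\smallskip
Let $Z=\{X\in\pi^{-1}(O)\colon\Theta(X)=m\}$. This set is relatively closed in $\pi^{-1}(O)$.

\smallskip
\emph{Step 2. If $\bar X\in Z$, then $\bar X+(h,h)\in Z$ for all small $h\in\R^n$.}

We first show that if an open ball of $\R^{2n}$, with center $Y=(y_0,y_1)$ and radius $R$, misses $Z$ and has a point $X'\in Z$ on its boundary, then $X'-Y$ is orthogonal to all vectors $(h,h)$.

Suppose not. Shrinking the ball, we may assume that its closure meets $Z$ only at $X'$. Choose a closed ball $\mathcal B\subset\pi^{-1}(O)$, centered at $X'$, on which $(x_0-y_0)+(x_1-y_1)$ does not vanish. Let $\phi(X)=e^{-\ell|X-Y|^2}-e^{-\ell R^2}$, with $\ell$ large. For small $\eps>0$, depending on $\ell$, the function $\Theta-\eps\phi$ is larger than $m$ on $\partial\mathcal B$ and equals $m$ at $X'$. Hence, along a subsequence, $S^j-v\circ\pi-\eps\phi$ attains a finite minimum over $\mathcal B$ at an interior point $X=X^j$. At this point
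\[
\xi_i:=\nabla v_i^j(x_i)=\xi+\frac{\eps}{t_i}\nabla_{x_i}\phi,\qquad\xi:=\nabla v(\pi(X)).
\]
On $\pi(\mathcal B)$ the function $v$ is smooth and $|\nabla v|$ is bounded away from zero. So for small $\eps$ the $\xi_i$ are bounded away from zero too, and $v_i^j$ is smooth near $x_i$.

Put $\sigma_i=A(\xi_i)^{1/2}$ and $\bar\sigma=t_0\sigma_0+t_1\sigma_1$. Then $\bar\sigma^2=A(\xi)+O(\eps|\nabla\phi|)$. We sum the second order condition over the directions $E_k=(\sigma_0e_k,\sigma_1e_k)$, $k=1,\dots,n$, and use \eqref{veq}:
\begin{align*}
\eps\sum_kD^2\phi(E_k,E_k)&\le\sum_it_i\tr\big(A(\xi_i)D^2v_i^j\big)-\tr(\bar\sigma^2D^2v)\\
&\le C\eps|\nabla\phi|+C\,|t_0c_0^j+t_1c_1^j-c| .
\end{align*}
Here $C$ does not depend on $\ell$, $\eps$ or $j$, provided $\eps|\nabla\phi|$ is small. Under the same proviso, $|\sigma_0(x_0-y_0)+\sigma_1(x_1-y_1)|\ge1/C$. Computing the derivatives of $\phi$, we obtain
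\[
\eps\,e^{-\ell|X-Y|^2}\big(\ell^2/C-C\ell\big)\le C\,|t_0c_0^j+t_1c_1^j-c| .
\]
Fixing first $\ell$ large, then $\eps$ small, and letting $j\to\infty$ gives a contradiction.

Now let $f(s)=\dist(\bar X+s(h,h),Z)^2$ for $s\in[0,1]$. If $h$ is small, the distance is attained, and the orthogonality just proved gives $f(s')\le f(s)+2|h|^2(s'-s)^2$ for all $s,s'$. So $f$ is constant, and $f(1)=f(0)=0$.

\smallskip
\emph{Step 3. We have $c_0=c_1=c$ and $O\subseteq\overline\Omega_0\cap\overline\Omega_1$.}

Let $O'$ be a component of $O$. By Steps 1 and 2 and connectedness, there are $b_0,b_1\in\R^n$ with $t_0b_0+t_1b_1=0$ such that $(x+b_0,x+b_1)\in Z$ for all $x\in O'$. In particular $O'+b_i\subseteq\overline\Omega_i$. As $\partial\Omega_i$ is nowhere dense, $(x+b_0,x+b_1)\in\Omega_0\times\Omega_1$ for $x$ in a dense open subset of $O'$. On that subset, minimality gives $\nabla v_i(x+b_i)=\nabla v(x)$, and so the Hessians agree as well. Subtracting the equations \eqref{veq} and using continuity, we get
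\begin{equation}\label{rigid}
b_i\cdot\nabla v=(c-c_i)\,G(\nabla v)\qquad\text{in }O'.
\end{equation}

Suppose that $b_i\ne0$, and choose $b=\pm b_i$ so that $b\cdot\nabla v=-kG(\nabla v)$ with $k\ge0$. The eigenfunction $u=e^{-cv}$, extended by zero, is continuous on almost every line parallel to $b$. Indeed, on almost every such line it is a uniform limit of functions of $C_0^\infty(\Omega_t)$. Start from a point of $O'$ on one of these lines and move in the direction $b$, up to the first point $x^*\notin O'$. Since $u$ does not decrease along the way, $x^*\in\Omega_t$, and therefore $\nabla v(x^*)=0$.

This is impossible. If $k>0$, then $|\nabla v|^{1-p}\le G(\nabla v)/|\nabla v|\le|b|/k$ in $O'$. If $k=0$, then $D^2v\,b=0$ in $O'$, so $\nabla v$ is constant along the segment. Hence $b_i=0$, and \eqref{rigid} gives $c_i=c$.

\smallskip
\emph{Step 4. Conclusion.}

The compact set $F=\overline{\Omega_t}=t_0\overline\Omega_0+t_1\overline\Omega_1$ is contained in $\overline\Omega_0\cap\overline\Omega_1$, by Step 3. So $t_0F+t_1F\subseteq F$, and $F$ is convex. The support function of $F$ is a convex combination of those of $\overline\Omega_0$ and $\overline\Omega_1$, and it does not exceed either of them. The three functions therefore coincide, and $\overline\Omega_0=\overline\Omega_1=F$.

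Let $K$ be the interior of $F$. For $x\in K$, the open sets $\Omega_0$ and $(x-t_1\Omega_1)/t_0$ are both dense near $x$, so they meet. Thus $\Omega_t=K$, and $\lambda(\Omega_i)=\lambda(K)$ by Step 3. By uniqueness, the eigenfunction of $\Omega_i$, extended by zero, is the eigenfunction of $K$. The latter is positive and continuous, so $K\setminus\Omega_i$ has zero $p$-capacity.
\end{proof}

\subsection{The isoperimetric inequality}

\begin{lemma}\label{Lam}
The function $\Lambda$ is a strictly convex $C^1$ bijection from $\R$ onto $(0,\infty)$, and $\Lambda'=-J<0$.
\end{lemma}

\begin{proof}
By Theorem \ref{T1}, $\Lambda^{1/p}$ is convex, and so is $\Lambda$. For $s$ of either sign, the test function $U(x-s)e^{sx/p}$ and Lemma \ref{oneD} give
\[
\Lambda(a+s)\le\int_{-\infty}^a\Big|U'+\frac sp\,U\Big|^p\varphi=\Lambda(a)-sJ(a)+o(s).
\]
A convex function with this property is $C^1$, with $\Lambda'=-J$. Strict convexity follows because $\Lambda^{1/p}$ is convex and injective. Finally, \eqref{field} with $X=-e_1$ gives $p\Lambda(a)^{1/p}\ge-a$, and the test function $\min\{1,a-x\}$ shows that $\Lambda(a)\to0$ as $a\to+\infty$.
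\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
First let $D$ be a smooth bounded domain with eigenfunction $u$, and write $\Lambda=\lambda(D)$. Take a smooth vector field $X$ with $|X|\le1$, equal to the outer normal on $\partial D$, and supported so close to $\partial D$ that $u$ is $C^2$ on $\overline D\cap\spt X$. For small $\tau>0$, the function $u\circ(\mathrm{id}+\tau X)^{-1}$ is admissible for $D+B_\tau$. The derivative of its Rayleigh quotient at $\tau=0$ is
\[
\int_D\Big[(|\nabla u|^p-\Lambda u^p)\dv_\gamma X-p|\nabla u|^{p-2}(DX\,\nabla u)\cdot\nabla u\Big]d\gamma=-(p-1)\int_{\partial D}|\nabla u|^pd\gamma_\partial ,
\]
because the integrand is $\dv_\gamma\big((|\nabla u|^p-\Lambda u^p)X-p(X\cdot\nabla u)|\nabla u|^{p-2}\nabla u\big)$. By Proposition \ref{boundary} and Lemma \ref{Lam},
\begin{equation}\label{inf}
\ha(D+B_\tau)\ge\ha(D)+\tau-o(\tau)\qquad\text{as }\tau\to0^+.
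\end{equation}

Now let $\Omega'\Subset\Omega$ be a domain and $0<\delta<R/2$. By mollification there is a smooth $1$-Lipschitz function $d$ with $|d-\dist(\cdot,\Omega')|<\delta$. For $s\ge\delta$, let $D_s$ be the component of $\{d<s\}$ containing $\Omega'$. Then
\[
D_s+B_\tau\subseteq D_{s+\tau},\qquad D_s\subseteq\Omega'+B_{s+\delta},
\]
and $D_s$ is smooth for almost every $s$, by Sard's theorem. The function $f(s)=\ha(D_s)$ is nondecreasing, and $f'\ge1$ almost everywhere by \eqref{inf}. Therefore
\[
\ha(\Omega+B_R)\ge f(R-\delta)\ge f(\delta)+R-2\delta\ge\ha(\Omega')+R-2\delta .
\]
Let $\delta\to0$ and use \eqref{exh}.
\end{proof}

\subsection{Failure of the Ehrhard-type inequality}
Let $1<p<2$. We work in the plane, with coordinates $(x,y)$, and remove a remote corner from a half-plane. For $\vartheta,R>0$ put $\eta(s)=\vartheta\min\{s,1\}$ and
\[
W_a=\{(x,y)\colon x<a,\ y<b(x)\},\qquad b(x)=R+\frac{\eta(a-x)}R .
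\]
These sets are convex and $W_a=W_0+ae_1$. Let $\eps_R=(p-1)^{1-p}R^{p-1}\varphi(R)$.

\begin{lemma}\label{corner}
For fixed $a$ and $\vartheta$, as $R\to\infty$,
\[
\lambda(W_a)=\Lambda(a)+\eps_R\,(\mathcal V+o(1)),\qquad\mathcal V=\int_0^\infty e^{-\eta(s)}\omega(a-s)\,ds .
\]
\end{lemma}

\begin{proof}
Fix $L>0$, and set $y_L=R-L/R$ and $T=W_a\cap\{y>y_L\}$. Write $y=R+\tau/R$ and $\eta=\eta(a-x)$. On $T$ we have $-L<\tau<\eta\le\vartheta$, and $\varphi(y)=\varphi(R)e^{-\tau}(1+o(1))$ uniformly. Hence, uniformly in $x$,
\begin{equation}\label{cap}
\mathcal C(x):=\Big(\int_{y_L}^{b(x)}\varphi^{-\frac1{p-1}}dy\Big)^{1-p}=(1+o(1))\,\eps_R\,e^{-\eta}\Big(1-e^{-\frac{\eta+L}{p-1}}\Big)^{1-p}.
\end{equation}
Note also that $\int_{y_L}^\infty\varphi=o(\eps_R)$.

\smallskip
\emph{Upper bound.} We use the test function $U(x)\chi(x,y)$, where $\chi=1$ for $y\le y_L$ and
\[
\chi=\frac{e^{\eta/(p-1)}-e^{\tau/(p-1)}}{e^{\eta/(p-1)}-e^{-L/(p-1)}}\qquad\text{on }T.
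\]
The derivative $\partial_x\chi$ is bounded uniformly in $R$, and $\int_{y_L}^{b(x)}|\partial_y\chi|^p\varphi\,dy=(1+o(1))\,\mathcal C(x)$. Since $p<2$, on $T$ we have
\[
|\nabla(U\chi)|^p\le U^p|\partial_y\chi|^p+C(|U'|+U)^p.
\]
Therefore $\lambda(W_a)\le\Lambda+\int\mathcal C\,\omega\,dx+o(\eps_R)$. By \eqref{cap}, letting $R\to\infty$ and then $L\to\infty$, we get $\limsup(\lambda(W_a)-\Lambda)/\eps_R\le\mathcal V$.

\smallskip
\emph{Lower bound.} Choose $0\le u=u_R\in C_0^\infty(W_a)$ with $\int u^pd\gamma=1$ and $\int|\nabla u|^pd\gamma\le\lambda(W_a)+\eps_R/R$. By the upper bound and compactness, every subsequence has a further subsequence converging in $L^p(\gamma)$ to a nonnegative minimizer for $H_a$. By Fubini's theorem this minimizer does not depend on $y$, so it is $U$. Thus $u_R\to U$ in $L^p(\gamma)$. Denoting by $\|\cdot\|$ the norm of $L^p(\varphi(x)dx)$, we can therefore pick $y_R\in(0,1)$ with $\|u(\cdot,y_R)-U\|\to0$.

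We claim that $u$ is still close to $U$ at height $y_L$. Put
\[
m_0(y)=\|u(\cdot,y)\|,\qquad m_1(y)=\|\partial_yu(\cdot,y)\|,\qquad F(y)=\|\nabla u(\cdot,y)\|^p-\Lambda m_0(y)^p .
\]
The reverse Minkowski inequality, with exponent $p/2<1$, gives
\[
F\ge(\Lambda^{2/p}m_0^2+m_1^2)^{p/2}-\Lambda m_0^p\ge0 .
\]
Distinguishing the cases $m_1\ge m_0$ and $m_1<m_0$, we deduce that
\[
m_1\le C\big(F^{1/p}+F^{1/2}m_0^{1-p/2}\big).
\]
Moreover $\int F\varphi\,dy\le C\eps_R$ by the upper bound. For $q\in\{1,\frac1{p-1}\}$ and large $R$, we have $\int_0^{y_L}\varphi^{-q}\le C(e^L\varphi(R))^{-q}/R$. These constants do not depend on $L$. With $M=\max_{[0,y_L]}m_0$, H\"older's inequality yields
\[
\int_0^{y_L}m_1\,dy\le Ce^{-L/p}+CR^{(p-2)/2}M^{1-p/2}.
\]
Since $M\le2+\int_0^{y_L}m_1\,dy$ for large $R$, the quantity $M$ stays bounded. Hence
\begin{equation}\label{trace}
\limsup_{R\to\infty}\|u(\cdot,y_L)-U\|\le Ce^{-L/p}.
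\end{equation}

The vertical sections of $T$ have length at most $(L+\vartheta)/R$, and $u$ vanishes at their upper end. So $\int_Tu^pd\gamma=o(1)\int_T|\partial_yu|^pd\gamma$, by the one-dimensional Poincar\'e inequality. By H\"older's inequality, $\int_{y_L}^{b(x)}|\partial_yu|^p\varphi\,dy\ge\mathcal C(x)\,u(x,y_L)^p$. Using $F\ge0$, $F\ge m_1^p-\Lambda m_0^p$ and \eqref{cap}, we conclude that
\[
\lambda(W_a)+\frac{\eps_R}R-\Lambda\ge\int_{y_L}^\infty F\varphi\,dy\ge(1-o(1))\,\eps_R\int_{-\infty}^ae^{-\eta(a-x)}u(x,y_L)^p\varphi(x)\,dx .
\]
Divide by $\eps_R$, let $R\to\infty$ using \eqref{trace}, and then let $L\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
By Lemmas \ref{Lam} and \ref{corner}, as $R\to\infty$,
\[
\ha(W_a)=a-\eps_R\,(\Psi_\vartheta(a)+o(1)),\qquad\Psi_\vartheta(a)=\frac1{J(a)}\int_0^\infty e^{-\eta(s)}\omega(a-s)\,ds ,
\]
where $\omega$ is the function associated with $H_a$. By \eqref{expansion}, for fixed $a$ and $\vartheta\to\infty$,
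\[
(p-1)\Psi_\vartheta(a)=\frac{\Gamma(p+1)}{\vartheta^{p+1}}+\frac{(p-2)\Gamma(p+2)}{2(p-1)\,\vartheta^{p+2}}\,a-\frac{\Gamma(2p+1)}{(p^2-1)\,\vartheta^{2p+1}}\,\Lambda(a)+O(\vartheta^{-p-3}).
\]
The first two terms are affine in $a$. The third is strictly concave, and it dominates the remainder because $2p+1<p+3$.

Fix any $a_0\ne a_1$ and put $a_t=(1-t)a_0+ta_1$. For large $\vartheta$ we have
\[
\Psi_\vartheta(a_t)>(1-t)\Psi_\vartheta(a_0)+t\Psi_\vartheta(a_1).
\]
Fix such a $\vartheta$. Then, for large $R$,
\begin{equation}\label{fail}
\ha(W_{a_t})<(1-t)\,\ha(W_{a_0})+t\,\ha(W_{a_1}).
\end{equation}

Finally, let $K_S=(W_0\times\R^{n-2})\cap B_S$ and $\Omega_i=K_S+a_ie_1$ for $i=0,1$. Then $\Omega_t=K_S+a_te_1$. For every $a$, we have $\ha(K_S+ae_1)\to\ha(W_a)$ as $S\to\infty$. By \eqref{fail}, inequality \eqref{E} fails for large $S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} G. Barles, J. Busca, \emph{Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term}, Comm. Partial Differential Equations 26 (2001), 2323--2337.

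\bibitem{BH} F. Barthe, N. Huet, \emph{On Gaussian Brunn-Minkowski inequalities}, Studia Math. 191 (2009), 283--304.

\bibitem{BK} M. Belloni, B. Kawohl, \emph{A direct uniqueness proof for equations involving the $p$-Laplace operator}, Manuscripta Math. 109 (2002), 229--231.

\bibitem{Bony} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem{Bo75} C. Borell, \emph{The Brunn-Minkowski inequality in Gauss space}, Invent. Math. 30 (1975), 207--216.

\bibitem{Bo03} C. Borell, \emph{The Ehrhard inequality}, C. R. Math. Acad. Sci. Paris 337 (2003), 663--666.

\bibitem{Bo08} C. Borell, \emph{Inequalities of the Brunn-Minkowski type for Gaussian measures}, Probab. Theory Related Fields 140 (2008), 195--205.

\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

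\bibitem{CCS} A. Colesanti, P. Cuoghi, P. Salani, \emph{Brunn-Minkowski inequalities for two functionals involving the $p$-Laplace operator}, Appl. Anal. 85 (2006), 45--66.

\bibitem{CFLS} A. Colesanti, E. Francini, G. Livshyts, P. Salani, \emph{The Brunn-Minkowski inequality for the first eigenvalue of the Ornstein-Uhlenbeck operator and log-concavity of the relevant eigenfunction}, arXiv:2407.21354.

\bibitem{CQS} A. Colesanti, L. Qin, P. Salani, \emph{Geometric properties of solutions to elliptic PDE's in Gauss space and related Brunn-Minkowski type inequalities}, arXiv:2502.00184.

\bibitem{CQS2} A. Colesanti, L. Qin, P. Salani, \emph{Log-concavity of solutions of parabolic equations related to the Ornstein-Uhlenbeck operator and applications}, arXiv:2601.07426.

\bibitem{Eh} A. Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss}, Math. Scand. 53 (1983), 281--301.

\bibitem{FP} D. Faifman, I. Polterovich, \emph{The Faber-Krahn position of convex bodies and Gaussian measure inequalities}, arXiv:2607.21539.

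\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Dover, Mineola, 2006.

\bibitem{Ko} N. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.

\bibitem{LU} O. A. Ladyzhenskaya, N. N. Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, New York, 1968.

\bibitem{Li} G. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{MS} F. Mar\'in Sola, F. Salerno, \emph{Remarks on Brunn-Minkowski-type inequalities related to the Ornstein-Uhlenbeck operator}, arXiv:2603.19164.

\bibitem{PS} P. Pucci, J. Serrin, \emph{The maximum principle}, Birkh\"auser, Basel, 2007.

\bibitem{Qin1} L. Qin, \emph{Log-concavity of eigenfunction and Brunn-Minkowski inequality of eigenvalue for weighted $p$-Laplace operator}, arXiv:2411.16377.

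\bibitem{Qin2} L. Qin, \emph{The strong log-concavity for first eigenfunction of the Ornstein-Uhlenbeck operator in the class of convex bodies}, arXiv:2507.00819.

\bibitem{SvH} Y. Shenfeld, R. van Handel, \emph{The equality cases of the Ehrhard-Borell inequality}, Adv. Math. 331 (2018), 339--386.

\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{Tr} N. S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. 20 (1967), 721--747.

\end{thebibliography}

\end{document}
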